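\documentclass[leqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\title[A short proof of characteristic 2 anisotropicity]{A short proof of the
characteristic 2 anisotropicity of simplicial spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume $A$ is the generic Artinian reduction, in characteristic $2$, of the
Stanley-Reisner ring of an $n$-dimensional simplicial sphere. Papadakis and
Petrotou proved that no nonzero homogeneous element of $A$ of degree at most
$(n+1)/2$ squares to zero. We give a proof of about one page, which uses neither
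the volume map nor any identity satisfied by it. First order derivatives show
that a square of degree at most $n+1$ which lies in the ideal of the parameters
also lies in the ideal of their squares. The Frobenius splitting of the
Stanley-Reisner ring then extracts the square root. As an application, we recover
the Strong Lefschetz Property in characteristic $2$ and the g-theorem for
simplicial spheres.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The starting point of this paper is the theorem of Papadakis and Petrotou
\cite[Theorem~3.3]{PP} that simplicial spheres are generically anisotropic over
every field of characteristic $2$. We recall it as Theorem~\ref{thm!main}. It
implies McMullen's g-conjecture for simplicial spheres, whose first proof is due
to Adiprasito \cite{A}.

The earlier proofs known to us all study the volume map, which identifies the top
graded piece of the Artinian reduction with the ground field. In \cite{PP} its
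values are written as sums of quotients of determinants and then differentiated
$n+1$ times, where $n$ is the dimension of the sphere. The computation was
simplified by Adiprasito, Papadakis and Petrotou \cite{APP}, see also the
exposition of Katz \cite{Ka}, and by Karu and Xiao \cite{KX}. Karu, Larson and
Stapledon \cite{KLS} extended it to all positive characteristics. More recent
proofs rest on the Parseval-Rayleigh identities for the volume map, which
originate in \cite{APPS}. These have been derived from the Frobenius map by
Adiprasito, Katz, Oba, Papadakis and Petrotou \cite{AKOPP1,AKOPP2} and by Pochekai
\cite{Po}, and from intersection theory by Adiprasito and Hakavuori \cite{AH}.

We argue instead with ideals of the Stanley-Reisner ring itself. Set $d=n+1$, and
write $f_1,\dots,f_d$ for the generic linear forms. For $u$ homogeneous with
$2\deg u\leq d$, the proof consists of the two implications
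\[
  u^2\in(f_1,\dots,f_d)\quad\Longrightarrow\quad
  u^2\in(f_1^2,\dots,f_d^2)\quad\Longrightarrow\quad
  u\in(f_1,\dots,f_d).
\]
The first is Proposition~\ref{prop!squaring}. We square one parameter at a time.
Differentiating an expression for $u^2$ with respect to a coefficient of $f_i$
shows that the multiplier of $f_i$ is a socle element, and its degree is too small
for it to be nonzero. The second implication, Proposition~\ref{prop!roots}, is the
classical fact that one can take square roots by halving exponents.

There is no volume map to construct or normalise and no identity to establish.
We do not reduce to square-free monomials, pass to links, or distinguish cases by
the parity of $n$. About the sphere we use only its Euler characteristic and the
Gorenstein property of its Stanley-Reisner ring, on which the earlier proofs also
rely. The whole argument is contained in Section~\ref{sec!proof}.

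Two of the ingredients are borrowed. The idea of differentiating with respect to
the generic coefficients, so that squares behave as constants, comes from
\cite{PP}. The splitting of the Frobenius map on Stanley-Reisner rings goes back
to Hochster and Roberts \cite{HR}. The closest earlier work is \cite{AKOPP2}, where
anisotropicity is proved for Gorenstein $F$-pure rings by differentiating a
Parseval-Rayleigh identity; its authors credit Hakavuori with noticing the
connection with $F$-purity. What is new here, as far as we know, is the argument
of Proposition~\ref{prop!squaring}, which allows the splitting to be applied
directly.

The last two sections are not needed for the main theorem. In
Section~\ref{sec!lefschetz} we deduce the Strong Lefschetz Property and the
g-conjecture. In Section~\ref{sec!general} we show that the same argument works
in any positive characteristic and without the Gorenstein property.

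\section{Notation} \label{sec!notation}

In this section $k$ is an arbitrary field. By a graded algebra we mean a quotient
$G$ of $k[x_1,\dots,x_m]$ by a proper homogeneous ideal, all variables having
degree $1$. Its Hilbert series is $H_G(t)=\sum_r(\dim_k G_r)t^r$, and its socle is
the set of elements annihilated by all of $x_1,\dots,x_m$. If $G$ has Krull
dimension $d$, a system of parameters for $G$ is a sequence $g_1,\dots,g_d$ of
homogeneous elements of positive degree such that $G/(g_1,\dots,g_d)$ is Artinian.

The next two remarks list the textbook results that we use.

\begin{remark} \label{rem!gorenstein}
Assume $G$ is Cohen-Macaulay, $g_1,\dots,g_d$ is a system of parameters and
$B=G/(g_1,\dots,g_d)$. Then $g_1,\dots,g_d$ is a regular sequence
\cite[Theorem~2.1.2]{BH}, so
\[
   H_B(t)=H_G(t)\prod_{i=1}^d\bigl(1-t^{\deg g_i}\bigr).
\]
If $G$ is Gorenstein, then so is $B$ \cite[Proposition~3.1.19]{BH}. In that case,
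writing $s$ for the degree of the polynomial $H_B(t)$, the socle of $B$ is $B_s$,
and $\dim_k B_r=\dim_k B_{s-r}$ for all $r$ \cite[Theorem~2.79]{HMetal}.
\end{remark}

Assume $D$ is a simplicial complex of dimension $n$ on the vertices $1,\dots,m$.
Its Stanley-Reisner ring is $k[D]=k[x_1,\dots,x_m]/I_D$, where $I_D$ is spanned by
the monomials whose support is not a face of $D$. The other monomials form a
$k$-basis of $k[D]$. Counting them by support, the empty face included, gives
\begin{equation} \label{eqn!hilbert}
   H_{k[D]}(t)=\sum_{\sigma\in D}\Bigl(\frac{t}{1-t}\Bigr)^{\#\sigma}.
\end{equation}
We call $D$ a simplicial sphere if its geometric realization is homeomorphic to
the $n$-sphere.

\begin{remark} \label{rem!stanleyreisner}
The ring $k[D]$ has Krull dimension $n+1$. A sequence of $n+1$ linear forms is a
system of parameters if the columns of its coefficient matrix indexed by any face
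of $D$ are linearly independent \cite[Section~III.2]{St}. If $D$ is a simplicial
sphere, then $k[D]$ is Gorenstein \cite[Section~II.5]{St}.
\end{remark}

\section{Statement of the main theorem} \label{sec!statement}

Fix a field $k_1$ and a simplicial sphere $D$ of dimension $n\geq1$ on the
vertices $1,\dots,m$. We set $d=n+1$, and consider the field of rational functions
\[
    k=k_1(a_{i,j} : 1\leq i\leq d,\ 1\leq j\leq m)
\]
in independent variables $a_{i,j}$. We use the notation
\[
   S=k[D],\qquad f_i=\sum_{j=1}^m a_{i,j}x_j\in S,\qquad A=S/(f_1,\dots,f_d).
\]
The algebra $A$ is called the generic Artinian reduction of $k_1[D]$. By
Remark~\ref{rem!stanleyreisner}, $S$ is Gorenstein and $f_1,\dots,f_d$ is a system
of parameters for it.

\begin{definition}[{\cite[Definition~3.2]{PP}}]
The sphere $D$ is generically anisotropic over $k_1$ if $u^2\neq0$ whenever
$0\neq u\in A_r$ and $1\leq 2r\leq d$.
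\end{definition}

We prove the following theorem in Subsection~\ref{subs!proofmain}. The field $k_1$
may be finite or infinite, and need not be perfect.

\begin{theorem}[Papadakis-Petrotou] \label{thm!main}
If $k_1$ has characteristic $2$, then every simplicial sphere of dimension
$n\geq1$ is generically anisotropic over $k_1$.
\end{theorem}

\section{Using derivations to establish anisotropicity} \label{sec!proof}

The notation is that of Section~\ref{sec!statement}, and $k_1$ has characteristic
$2$. We first record the standard consequence of the Gorenstein property that we
need.

\begin{proposition} \label{prop!socle}
Assume $I=(f_1^{e_1},\dots,f_d^{e_d})$, with all $e_i\geq1$, and $g\in S$ is
homogeneous of degree less than $d$. If $x_jg\in I$ for all $j$, then $g\in I$.
\end{proposition}

\begin{proof}
By Equation~(\ref{eqn!hilbert}), as $t\to\infty$ the rational function $H_S(t)$
tends to
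\[
    \sum_{\sigma\in D}(-1)^{\#\sigma}=1-\chi(D)=(-1)^d\neq0,
\]
where $\chi$ is the Euler characteristic. The generators of $I$ form a system of
parameters. Hence, by Remark~\ref{rem!gorenstein}, the polynomial $H_{S/I}(t)$ has
degree $e_1+\dots+e_d\geq d$, and the socle of $S/I$ lies in that degree. The class
of $g$ is a socle element of smaller degree, so it is zero.
\end{proof}

\subsection{Squaring the parameters}

We denote by $\partial_{i,j}:S\to S$ the map which applies
$\partial/\partial a_{i,j}$ to the coefficients in the monomial basis. It satisfies
the Leibniz rule, because a product of two basis monomials is a basis monomial or
zero. We have
\begin{equation} \label{eqn!derivatives}
   \partial_{i,j}(f_i)=x_j,\qquad
   \partial_{i,j}(f_l)=0\ \text{ for } l\neq i,\qquad
   \partial_{i,j}(v^2)=0\ \text{ for } v\in S.
\end{equation}

\begin{proposition} \label{prop!squaring}
Assume $u\in S_r$, with $1\leq 2r\leq d$. If $u^2\in(f_1,\dots,f_d)$, then
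$u^2\in(f_1^2,\dots,f_d^2)$.
\end{proposition}

\begin{proof}
We replace $f_i$ by $f_i^2$ for $i=1,\dots,d$ in turn. So we fix $i$, set
\[
    J=(f_1^2,\dots,f_{i-1}^2,\,f_{i+1},\dots,f_d),
\]
assume that $u^2\in J+(f_i)$, and prove that $u^2\in J+(f_i^2)$.

Choose $g$, homogeneous of degree $2r-1<d$, such that
\begin{equation} \label{eqn!relation}
    u^2+f_i\,g\in J.
\end{equation}
For each $j$, the derivation $\partial_{i,j}$ annihilates the generators of $J$ by
(\ref{eqn!derivatives}), so it maps $J$ into $J$. Applying it to
(\ref{eqn!relation}) gives
\[
    x_j\,g+f_i\,\partial_{i,j}(g)\in J.
\]
Hence $x_jg\in J+(f_i)$ for all $j$. By Proposition~\ref{prop!socle},
$g\in J+(f_i)$. Substituting this in (\ref{eqn!relation}), we get
$u^2\in J+(f_i^2)$.
\end{proof}

\subsection{Taking square roots}

The next proposition expresses the $F$-purity of Stanley-Reisner rings \cite{HR}.
We include the usual proof.

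\begin{proposition} \label{prop!roots}
Assume $u\in S$. If $u^2\in(f_1^2,\dots,f_d^2)$, then $u\in(f_1,\dots,f_d)$.
\end{proposition}

\begin{proof}
The squares in $k$ form a subfield $k^2$. Choose a $k^2$-linear projection
$k\to k^2$ and follow it by the square root map $k^2\to k$. The result is an
additive map $\lambda:k\to k$ with $\lambda(1)=1$ and $\lambda(b^2c)=b\lambda(c)$
for all $b,c\in k$. We define an additive map $\phi$ from $k[x_1,\dots,x_m]$ to
itself by setting, for $c\in k$ and a monomial $x^\alpha$,
\[
   \phi(c\,x^{\alpha})=
   \begin{cases}
      \lambda(c)\,x^{\alpha/2} & \text{if all entries of $\alpha$ are even,}\\
      0 & \text{otherwise.}
   \end{cases}
\]
Then $\phi(1)=1$ and $\phi(v^2w)=v\,\phi(w)$ for all $v,w$. Indeed, both sides are
additive in $v$ and in $w$, and they agree when $v$ and $w$ are single terms. Since
$x^\alpha$ and $x^{\alpha/2}$ have the same support, $\phi(I_D)\subset I_D$, so
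$\phi$ descends to $S$. If $u^2=\sum_i f_i^2w_i$ in $S$, then
\[
    u=\phi(u^2)=\sum_{i=1}^d f_i\,\phi(w_i). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm!main}} \label{subs!proofmain}

Assume $1\leq 2r\leq d$, and that the class of $u\in S_r$ has square zero in $A$.
By Proposition~\ref{prop!squaring}, $u^2\in(f_1^2,\dots,f_d^2)$. By
Proposition~\ref{prop!roots}, the class of $u$ in $A$ is zero. \qed

\begin{example}
The proof of Proposition~\ref{prop!roots} works for arbitrary elements $f_i$, while
Proposition~\ref{prop!squaring} needs genericity. Assume $D$ is the $4$-gon, with
$I_D=(x_1x_3,x_2x_4)$, and take the special parameters $x_1+x_3$ and $x_2+x_4$.
Then $x_1^2=x_1(x_1+x_3)$ lies in the ideal of the parameters, but it is not a
linear combination of their squares $x_1^2+x_3^2$ and $x_2^2+x_4^2$.
\end{example}

\section{From anisotropicity to the Lefschetz Properties} \label{sec!lefschetz}

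We continue with the assumptions of Section~\ref{sec!proof}. Assume $B$ is an
Artinian Gorenstein graded algebra with socle $B_d$. An element $\omega\in B_1$ is a
Strong Lefschetz element if $\omega^{d-2r}:B_r\to B_{d-r}$ is bijective whenever
$0\leq 2r\leq d$. Every map $\omega:B_r\to B_{r+1}$ is then injective or surjective,
so the Weak Lefschetz Property holds as well.

We introduce new variables $b_1,\dots,b_m$, and set
\[
   K=k(b_1,\dots,b_m),\qquad B=K[D]/(f_1,\dots,f_d),\qquad
   \omega=\sum_{j=1}^m b_jx_j.
\]
The $h$-vector of $D$ is defined by $\sum_r h_rt^r=(1-t)^dH_{K[D]}(t)$, so
$h_r=\dim_K B_r$ by Remark~\ref{rem!gorenstein}. The following known results
\cite{A}, \cite[Section~9]{PP} are proved in Subsection~\ref{subs!prooflefschetz}.

\begin{theorem} \label{thm!lefschetz}
i) The element $\omega$ is a Strong Lefschetz element of $B$.

ii) If $k_1$ is infinite, a Zariski general linear form is a Strong Lefschetz
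element of the quotient of $k_1[D]$ by $d$ Zariski general linear forms.

iii) The g-conjecture holds for $D$. That is, $h_r=h_{d-r}$ for all $r$, and
\[
   (h_0,\ h_1-h_0,\ \dots,\ h_{\lfloor d/2\rfloor}-h_{\lfloor d/2\rfloor-1})
\]
is the Hilbert function of a graded algebra.
\end{theorem}

We use the following proposition. For earlier versions of it see
\cite{KX,KLS,AKOPP2}; the last of these papers also differentiates with respect to
the coefficients of $\omega$.

\begin{proposition} \label{prop!omega}
Assume $0\neq u\in B_r$, and $e\geq0$ satisfies $e+2r\leq d$. Then
$\omega^eu^2\neq0$.
\end{proposition}

\begin{proof}
The algebra $B$ is the generic Artinian reduction of $k_1(b_1,\dots,b_m)[D]$, so
Theorem~\ref{thm!main} and Proposition~\ref{prop!socle} apply to it. We argue by
induction on $e$. The case $e=0$ is Theorem~\ref{thm!main}, or is trivial if $r=0$.

Assume $e>0$ is even. By induction $\omega^{e/2}u^2\neq0$, hence
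$\omega^{e/2}u\neq0$. By Theorem~\ref{thm!main}, the square of this element is
nonzero.

Assume $e$ is odd. The element $v=\omega^{e-1}u^2$ is a square, has degree less
than $d$, and is nonzero by induction. By Proposition~\ref{prop!socle}, $x_jv\neq0$
for some $j$. The derivation $\partial/\partial b_j$ of $K[D]$ annihilates every
$f_i$, so it descends to $B$, where it sends $\omega v$ to $x_jv$. Therefore
$\omega v\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm!lefschetz}} \label{subs!prooflefschetz}

By Proposition~\ref{prop!omega}, the map $\omega^{d-2r}:B_r\to B_{d-r}$ is
injective. By Remark~\ref{rem!gorenstein}, $h_r=h_{d-r}$. This proves Part i).

For Part ii), consider for $0\leq 2r\leq d$ the linear map
\[
   K[D]_r\oplus\bigl(K[D]_{d-r-1}\bigr)^{d}\to K[D]_{d-r},\qquad
   (v,w_1,\dots,w_d)\mapsto\omega^{d-2r}v+\sum_{i=1}^d f_iw_i.
\]
It is surjective by Part i), and its matrix in the monomial bases has entries in
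$k_1[a_{i,j},b_j]$. Choose a nonzero maximal minor for each $r$. The product of
these minors and of all the $d\times d$ minors of $(a_{i,j})$ is a nonzero
polynomial. As $k_1$ is infinite, the points of $k_1^{(d+1)m}$ where it does not
vanish form a nonempty Zariski open set. At such a point the $f_i$ specialise to a
system of parameters for $k_1[D]$, by Remark~\ref{rem!stanleyreisner}. The
specialised maps $\omega^{d-2r}$ on the quotient are surjective, hence bijective,
since $h_r=h_{d-r}$.

For Part iii), assume $1\leq r\leq d/2$. By Part i), the map
$\omega:B_{r-1}\to B_r$ is injective, so $\dim_K(B/(\omega))_r=h_r-h_{r-1}$. The
required algebra is the quotient of $B/(\omega)$ by its graded pieces of degree
greater than $d/2$. \qed

\section{A general proposition in positive characteristic} \label{sec!general}

In Section~\ref{sec!proof} the Gorenstein property served only to bound the degrees
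of the socle from below. We now take such a bound as the hypothesis. Assume $k_1$
has characteristic $p>0$ and $D$ is any simplicial complex of dimension $d-1$. We
define $k$, $S$, $f_i$ and $A$ as in Section~\ref{sec!statement}.

\begin{proposition} \label{prop!general}
Assume $S$ is Cohen-Macaulay and the socle of $A$ is zero in all degrees less than
$s$. If $0\neq u\in A_r$ and $1\leq pr\leq s$, then $u^p\neq0$.
\end{proposition}

\begin{proof}
By Remarks~\ref{rem!gorenstein} and~\ref{rem!stanleyreisner}, $f_i$ is a
nonzerodivisor modulo every ideal of the form $J=(f_l^{e_l} : l\neq i)$ with all
$e_l\geq1$.

We first prove Proposition~\ref{prop!socle} for $g$ of degree less than $s$, by
induction on $e_1+\dots+e_d$. If all $e_i=1$, it is the hypothesis. Otherwise, write
$I=J+(f_i^{e})$ with $J$ as above and $e\geq2$, and assume $x_jg\in I$ for all $j$.
By induction, $g-f_i^{e-1}g'\in J$ for some homogeneous $g'$ of degree less than
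$s$. Cancelling $f_i^{e-1}$ modulo $J$, we get $x_jg'\in J+(f_i)$ for all $j$. By
induction again, $g'\in J+(f_i)$, so $g\in I$.

Assume now that $u\in S_r$ satisfies $u^p\in(f_1,\dots,f_d)$. We set
$J=(f_1^p,\dots,f_{i-1}^p,f_{i+1},\dots,f_d)$, and suppose that $u^p-f_i^eg\in J$,
where $1\leq e<p$ and $g$ is homogeneous of degree $pr-e<s$. The derivation
$\partial_{i,j}$ annihilates $u^p$ and preserves $J$, so
\[
    f_i^{e-1}\bigl(e\,x_j\,g+f_i\,\partial_{i,j}(g)\bigr)\in J.
\]
Since $e\neq0$ in $k$, it follows that $x_jg\in J+(f_i)$ for all $j$. Hence
$g\in J+(f_i)$ and $u^p\in J+(f_i^{e+1})$. Repeating this step for
$e=1,\dots,p-1$ and for each $i$ in turn gives $u^p\in(f_1^p,\dots,f_d^p)$.

Finally, the construction in the proof of Proposition~\ref{prop!roots}, with $p$ in
place of $2$, gives an additive map $\phi:S\to S$ with $\phi(1)=1$ and
$\phi(v^pw)=v\,\phi(w)$. Applying it, we obtain $u\in(f_1,\dots,f_d)$.
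\end{proof}

\begin{remark}
For a simplicial sphere we may take $s=d$, and Proposition~\ref{prop!general} gives
the nonvanishing of $p$-th powers proved in \cite{KLS}. For related results on more
general rings, obtained through the volume map, see \cite{AKOPP1,AKOPP2}.
\end{remark}

\end{document}
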